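\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\DK}{\Delta_K}
\newcommand{\Ni}{\nabla_\infty}
\newcommand{\Nic}{\overline{\nabla}_\infty}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the Wright--Fisher construction of the
two-parameter Poisson--Dirichlet diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costantini, De Blasi, Ethier, Ruggiero and Span\`o proved that the ranked
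frequencies of a $K$-allele Wright--Fisher diffusion with mutation and
state-dependent migration converge, as $K\to\infty$, to Petrov's
Poisson--Dirichlet diffusion with parameters $\theta$ and $\alpha$. Since the
generators fail to converge uniformly, their proof passes through a martingale
problem and an analysis of limit points. We give a short direct proof. Dynkin's
formula for the single function $\sum_i z_i^{1+\alpha}$ shows that the
difference between the generators is small once it is integrated over time, and
Gronwall's inequality turns this into uniform convergence of the semigroups.
The argument requires only that the drift coefficients converge from above,
uniformly away from frequency zero. It also yields a rate of convergence and
the convergence of the stationary distributions.
\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this note is to give a simple proof of the main theorem of
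\citet[Theorem 5.6]{CDERS}, which obtains the two-parameter Poisson--Dirichlet
diffusion as a limit of ranked Wright--Fisher diffusions. The limit process,
due to \citet{P09}, has parameters $0\le\alpha<1$ and $\theta>-\alpha$. Its
state space is the Kingman simplex
\[
\Nic:=\bigg\{z\in[0,1]^\infty:\ z_1\ge z_2\ge\cdots\ge0,\
\sum_{i=1}^\infty z_i\le1\bigg\},
\]
which is compact in the product topology. We write $\Ni$ for the dense subset
on which $\sum_i z_i=1$.

The case $\alpha=0$ and its Wright--Fisher construction go back to
\citet{EK81}. Work on the general case includes \citet{E14}, who proves that
the process lies in $\Ni$ at all positive times; \citet{FPRW}, who identify it
with the ranked atom sizes of a measure-valued diffusion; and \citet{GRSZ}, who
find a dual process. Related diffusions have recently been constructed by
\citet{CR26} and \citet{FS26}. For the convergence theorem considered here, we
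know of no proof other than the original one.

The obstacle in that theorem is that, for $\alpha>0$, the generators do not
converge uniformly on the function $\varphi_2$, where
$\varphi_m(z):=\sum_i z_i^m$. \citet{CDERS} therefore proceed in several
stages. They prove relative compactness, and use $\varphi_2-\varphi_m$ with
$m\downarrow2$ to show that every limit point lies in $\Ni$ at almost all
times. They then verify a martingale problem on the algebra generated by the
$\varphi_m$ with real $m>2$, extend it by approximation to products containing
$\varphi_2$, and conclude by uniqueness.

We replace these stages by one identity for the $K$-allele diffusion. Write its
drift coefficients as $\frac12(c_i(z)-\theta z_i-\alpha)$, so that $c_i$
measures the excess over the limiting drift. The $c_i$ are nonnegative, and the
difference between the generators is bounded by a multiple of
$\sum_i c_i(z)z_i$. Now the $K$-allele generator $\A_K$ satisfies
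\begin{equation}\label{identity}
\A_K\sum_{i=1}^K z_i^{1+\alpha}
=\frac{1+\alpha}{2}\bigg[\sum_{i=1}^K c_i(z)z_i^\alpha
-(\theta+\alpha)\sum_{i=1}^K z_i^{1+\alpha}\bigg].
\end{equation}
As $0\le\sum_i z_i^{1+\alpha}\le1$, the expected time integral of
$\sum_i c_i(z)z_i^\alpha$ is bounded uniformly in $K$. That of
$\sum_i c_i(z)z_i$ then tends to zero, because $z_i$ is much smaller than
$z_i^\alpha$ for rare alleles, while $c_i$ is small for the others. This is
enough for the semigroups to converge, and a standard theorem on Feller
processes finishes the proof. We need no analysis of limit points, no
enlargement of the domain of the limit generator, and no generator or Markov
property for the ranked process.

Several ingredients are borrowed. Power sums with noninteger exponents, and
their smoothing by $(z_i+\eps)^m$, come from \citet{EK81}; see also
\citet[Section 2]{E14}. The idea of controlling a time integral by applying
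$\A_K$ to a bounded function and exploiting signs is present in Lemmas 5.2 and
5.3 of \citet{CDERS}. The invariance of polynomials of bounded degree under the
limit generator is used by \citet{EK81} and \citet{P09}. Also, $u^{1+\alpha}$
is the scale function of the squared Bessel process of dimension $-2\alpha$,
which drives the atoms in the construction of \citet{FPRW}. What we add is the
observation that, at the exponent $1+\alpha$, the excess drift itself is
controlled, through \eqref{identity}.

Sections \ref{sec:model} and \ref{sec:WF} define the processes and state the
known facts about them that we use. The theorem is proved in Section
\ref{sec:conv}, and Section \ref{sec:stat} deduces the convergence of the
stationary distributions.

\section{The two-parameter diffusion}\label{sec:model}

Fix $0\le\alpha<1$ and $\theta>-\alpha$. Throughout, $\|\cdot\|$ is the
supremum norm and $\Rightarrow$ denotes convergence in distribution. Define
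continuous functions on $\Nic$ by $\varphi_1\equiv1$ and
$\varphi_m(z):=\sum_i z_i^m$ for $m=2,3,\ldots$. A \emph{monomial} of degree
$d$ is a product $\varphi=\varphi_{m_1}\cdots\varphi_{m_l}$ with integers
$m_k\ge2$ of sum $d$; the empty product $1$ has degree $0$. Let $\M_n$ be the
finite set of monomials of degree at most $n$, and let $\D(\B)$ be the linear
span of all monomials.

For $\varphi\in\D(\B)$, the function $\B\varphi$ is given on $\Ni$ by
\begin{equation}\label{B}
\B\varphi:=\frac12\sum_{i,j}z_i(\delta_{ij}-z_j)
\frac{\partial^2\varphi}{\partial z_i\partial z_j}
-\frac12\sum_i(\theta z_i+\alpha)\frac{\partial\varphi}{\partial z_i},
\end{equation}
and on $\Nic$ by continuity. For a monomial of degree $d$, the product rule and
$\sum_i z_i=1$ give
\begin{equation}\label{Bmonomial}
\begin{split}
\B\varphi={}&\sum_k\frac{m_k(m_k-1-\alpha)}2\,\varphi_{m_k-1}
\prod_{h\ne k}\varphi_{m_h}\\
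&+\sum_{j<k}m_jm_k\,\varphi_{m_j+m_k-1}\prod_{h\ne j,k}\varphi_{m_h}
-\frac{d(d-1+\theta)}2\,\varphi.
\end{split}
\end{equation}
In particular, $\B$ maps $\M_n$ into its linear span.

By \citet{P09}, $\D(\B)$ is dense in $C(\Nic)$ and the closure of $\B$
generates a Feller semigroup $\{\T(t)\}$. The associated Markov process $Z$ is
the two-parameter Poisson--Dirichlet diffusion. It has continuous paths, and
its only stationary distribution is the Poisson--Dirichlet distribution
$\PD(\theta,\alpha)$. By \citet{E14}, for every initial distribution,
\begin{equation}\label{entrance}
\mathbb{P}\big(Z(t)\in\Ni\text{ for all }t>0\big)=1.
\end{equation}
As in \citet{CDERS}, property \eqref{entrance} is used only after convergence
has been proved, to restate it in a smaller path space.

\section{The Wright--Fisher diffusion with \texorpdfstring{$K$}{K} alleles}
\label{sec:WF}

For $K\ge2$, let $\DK:=\{z\in[0,1]^K:\sum_i z_i=1\}$, and let $C^2(\DK)$
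consist of the restrictions to $\DK$ of functions in $C^2(\mathbb{R}^K)$. The
model of \citet{CDERS} is defined by the operator
\[
\A_K:=\frac12\sum_{i,j=1}^K z_i(\delta_{ij}-z_j)
\frac{\partial^2}{\partial z_i\partial z_j}
+\sum_{i=1}^K b_i(z)\frac{\partial}{\partial z_i}
\]
on $C^2(\DK)$, where
\begin{equation}\label{b}
2b_i(z):=\frac{\theta+\alpha}{K-1}(1-z_i)-(\theta+\alpha)z_i
+\alpha p_i(z)\sum_{j=1}^K z_jr(z_j)-\alpha z_ir(z_i)
\end{equation}
and
\begin{equation}\label{rp}
r(u):=\sum_{k=1}^K(1-u)^k,\qquad
p_i(z):=\frac{(1-z_i)^K}{\sum_{l=1}^K(1-z_l)^K}.
\end{equation}
The first two terms of \eqref{b} represent mutation and the last two
migration. The operator arises from a Wright--Fisher chain in the limit of
large population size, but the chain will play no role here.

The $b_i$ are smooth, sum to zero, and satisfy $b_i(z)\ge0$ when $z_i=0$. Under
these conditions the closure of $\A_K$ generates a Feller semigroup
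$\{\T_K(t)\}$ on $C(\DK)$, corresponding to a diffusion $Z_K$ with continuous
paths (\citealp{E76}; \citealp[Theorem 8.2.8]{EK86}). In particular, we have
Dynkin's formula
\begin{equation}\label{dynkin}
\T_K(t)f-f=\int_0^t\T_K(s)\A_Kf\,ds,\qquad f\in C^2(\DK).
\end{equation}
Let $\rho_K:\DK\to\Ni$ be the continuous map that arranges the coordinates in
decreasing order and appends zeros. For $f\in C(\Nic)$, put
$\pi_Kf:=f\circ\rho_K$.

To compare $\A_K$ with $\B$, define the \emph{excess drift}
\[
c_i(z):=2b_i(z)+\theta z_i+\alpha,
\]
which depends on $K$, and for $0<\delta<1$ set
\[
\omega_K(\delta):=\sup\{c_i(z):\ z\in\DK,\ 1\le i\le K,\ z_i\ge\delta\}.
\]
The next lemma contains all that we shall need to know about
\eqref{b}--\eqref{rp}.

\begin{lemma}\label{lem:drift}
The functions $c_i$ are nonnegative, and $\omega_K(\delta)\to0$ as $K\to\infty$
for each $0<\delta<1$.
\end{lemma}

\begin{proof}
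By \eqref{b},
\begin{equation}\label{c}
c_i(z)=\frac{\theta+\alpha}{K-1}(1-z_i)+\alpha\big[1-z_i-z_ir(z_i)\big]
+\alpha p_i(z)\sum_{j=1}^K z_jr(z_j).
\end{equation}
Since $ur(u)=(1-u)-(1-u)^{K+1}$, the bracket equals $(1-z_i)^{K+1}$ and the
last sum lies in $[0,K]$. Hence $c_i\ge0$. By convexity,
$\sum_l(1-z_l)^K\ge K(1-1/K)^K\ge K/4$, so the last term of \eqref{c} is at
most $4\alpha(1-z_i)^K$. Therefore
\begin{equation}\label{omega}
\omega_K(\delta)\le\frac{\theta+\alpha}{K-1}+5\alpha e^{-K\delta},
\end{equation}
which tends to zero.
\end{proof}

\section{Convergence to the two-parameter diffusion}\label{sec:conv}

We shall apply the following general criterion
\citep[Theorem 4.2.11]{EK86}, stated here for compact spaces.

\begin{quote}
Let $Y_K$ and $Y$ be Feller processes with c\`adl\`ag paths in compact metric
spaces $E_K$ and $E$, with semigroups $\{U_K(t)\}$ and $\{U(t)\}$, and let
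$\eta_K:E_K\to E$ be continuous. Suppose that
\[
\|U_K(t)(f\circ\eta_K)-(U(t)f)\circ\eta_K\|\to0,\qquad f\in C(E),\ t\ge0,
\]
and that $\eta_K(Y_K(0))\Rightarrow Y(0)$. Then
$\eta_K(Y_K(\cdot))\Rightarrow Y(\cdot)$ in the Skorokhod space
$D_E[0,\infty)$.
\end{quote}

The first lemma bounds the difference between the generators in terms of the
single nonnegative function
\[
R_K(z):=\sum_{i=1}^K c_i(z)z_i,\qquad z\in\DK.
\]

\begin{lemma}\label{lem:gen}
For $\varphi\in\M_n$, we have
$|\A_K\pi_K\varphi-\pi_K\B\varphi|\le\frac n2R_K$ on $\DK$.
\end{lemma}

\begin{proof}
If $\varphi=\varphi_{m_1}\cdots\varphi_{m_l}$, then $\pi_K\varphi$ is the
polynomial $\prod_k\sum_{i=1}^K z_i^{m_k}$. The calculation leading from
\eqref{B} to \eqref{Bmonomial} is the same for $K$ variables with sum one, so
the definition of $c_i$ gives
\[
\A_K\pi_K\varphi-\pi_K\B\varphi
=\frac12\sum_{i=1}^K c_i\,\frac{\partial(\pi_K\varphi)}{\partial z_i}.
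\]
Each factor of $\pi_K\varphi$ lies in $[0,1]$ and each $m_k\ge2$. Hence
$0\le\partial(\pi_K\varphi)/\partial z_i\le\sum_k m_kz_i^{m_k-1}\le nz_i$.
\end{proof}

At $z=(1/K,\ldots,1/K)$ all the $b_i$ vanish, and $R_K(z)=\alpha+\theta/K$.
Thus $\|R_K\|$ does not tend to zero when $\alpha>0$; this is the obstacle
described in Section \ref{sec:intro}. It disappears after integration over
time, whatever the initial state.

\begin{lemma}\label{lem:key}
For $t\ge0$ and $0<\delta<1$,
\begin{equation}\label{key}
\gamma_K(t):=\bigg\|\int_0^t\T_K(s)R_K\,ds\bigg\|
\le\delta^{1-\alpha}\big[2+(\theta+\alpha)t\big]+t\,\omega_K(\delta).
\end{equation}
Consequently, $\gamma_K(t)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Fix $K$. With the convention $0^0=1$, put
\[
V(z):=\sum_{i=1}^K z_i^{1+\alpha},\qquad
S(z):=\sum_{i=1}^K c_i(z)z_i^\alpha.
\]
Since $V$ need not be twice differentiable at the boundary, we start from
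$V_\eps(z):=\sum_i(z_i+\eps)^{1+\alpha}$, which is in $C^2(\DK)$ for
$0<\eps<1$. We have
\[
\frac2{1+\alpha}\A_KV_\eps
=\sum_{i=1}^K\Big[\alpha z_i(1-z_i)(z_i+\eps)^{\alpha-1}
+(c_i-\theta z_i-\alpha)(z_i+\eps)^\alpha\Big].
\]
The $i$th term is bounded uniformly in $z$ and $\eps$, because
$z_i(z_i+\eps)^{\alpha-1}\le(z_i+\eps)^\alpha\le2$. As $\eps\to0$, it converges
at every point of $\DK$ to
\[
\alpha(1-z_i)z_i^\alpha+(c_i-\theta z_i-\alpha)z_i^\alpha
=c_iz_i^\alpha-(\theta+\alpha)z_i^{1+\alpha}.
\]
Apply \eqref{dynkin} to $V_\eps$ and let $\eps\to0$. By bounded convergence and
$0\le V\le1$,
\begin{equation}\label{S}
\begin{split}
\int_0^t\T_K(s)S\,ds
&=\frac2{1+\alpha}\big[\T_K(t)V-V\big]+(\theta+\alpha)\int_0^t\T_K(s)V\,ds\\
&\le2+(\theta+\alpha)t.
\end{split}
\end{equation}
Now $c_iz_i\le\delta^{1-\alpha}c_iz_i^\alpha$ if $z_i<\delta$, and
$c_iz_i\le\omega_K(\delta)z_i$ otherwise. Summing over $i$, we get
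\[
0\le R_K\le\delta^{1-\alpha}S+\omega_K(\delta),
\]
and \eqref{key} follows from \eqref{S}. For the last assertion, let
$K\to\infty$ and then $\delta\to0$, using Lemma \ref{lem:drift} and $\alpha<1$.
\end{proof}

We can now prove Theorem 5.6 of \citet{CDERS}, together with the convergence of
the semigroups.

\begin{theorem}\label{thm:main}
For every $f\in C(\Nic)$ and $t\ge0$,
\begin{equation}\label{semigroups}
\|\T_K(t)\pi_Kf-\pi_K\T(t)f\|\to0\quad\text{as }K\to\infty.
\end{equation}
Let $Z_K$ have initial distribution $\nu_K$ on $\DK$, let $Z$ have initial
distribution $\nu$ on $\Nic$, and suppose that
$\nu_K\circ\rho_K^{-1}\Rightarrow\nu$. Then
\[
\rho_K(Z_K(\cdot))\Rightarrow Z(\cdot)\quad\text{in }C_{\Nic}[0,\infty).
\]
When $\nu(\Ni)=1$, this convergence also takes place in $C_{\Ni}[0,\infty)$.
\end{theorem}

\begin{proof}
Put $H_K(t):=\T_K(t)\pi_K-\pi_K\T(t)$, a linear operator of norm at most $2$.
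Fix $n$ and let $\varphi\in\M_n$. Subtracting Dynkin's formula for $\T$ from
\eqref{dynkin} gives
\[
H_K(t)\varphi=\int_0^tH_K(s)\B\varphi\,ds
+\int_0^t\T_K(s)\big(\A_K\pi_K\varphi-\pi_K\B\varphi\big)\,ds.
\]
By \eqref{Bmonomial}, $\B\varphi$ is a linear combination of elements of
$\M_n$, and the absolute values of the coefficients sum to at most a constant
$L=L(n,\theta,\alpha)$. Hence, by Lemma \ref{lem:gen} and the positivity of
$\T_K(s)$, the continuous function
$h_K(t):=\max_{\varphi\in\M_n}\|H_K(t)\varphi\|$ satisfies
\[
h_K(t)\le L\int_0^th_K(s)\,ds+\frac n2\,\gamma_K(t).
\]
As $\gamma_K$ is nondecreasing, Gronwall's inequality yields
\begin{equation}\label{gronwall}
h_K(t)\le\frac n2\,e^{Lt}\gamma_K(t),
\end{equation}
which tends to zero by Lemma \ref{lem:key}. This proves \eqref{semigroups} on
$\D(\B)$, and hence on $C(\Nic)$ by density.

The criterion above now gives $\rho_K(Z_K(\cdot))\Rightarrow Z(\cdot)$ in
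$D_{\Nic}[0,\infty)$. Convergence in distribution passes to any subspace that
almost surely contains all the random elements involved, since the open sets of
a subspace are the traces of open sets. On continuous paths, the Skorokhod
topology is that of locally uniform convergence. All our processes are
continuous, so they converge in $C_{\Nic}[0,\infty)$. Finally,
$\rho_K(Z_K(\cdot))$ takes values in $\Ni$, and by \eqref{entrance} so does $Z$
when $\nu(\Ni)=1$. In that case the convergence holds in $C_{\Ni}[0,\infty)$.
\end{proof}

\begin{remark}
Taking $\delta=(\log K)/K$ in \eqref{omega} and \eqref{key}, we obtain from
\eqref{gronwall} that, for each $\varphi\in\D(\B)$,
\[
\|\T_K(t)\pi_K\varphi-\pi_K\T(t)\varphi\|
=O\bigg(\Big(\frac{\log K}{K}\Big)^{1-\alpha}\bigg),
\]
uniformly for $t$ in bounded intervals.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} holds, with the same proof, for any smooth drift
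coefficients that sum to zero, have $b_i(z)\ge0$ when $z_i=0$, and satisfy the
conclusion of Lemma \ref{lem:drift}. No bound on $c_i$ that is uniform in $K$
is needed near $z_i=0$. This includes both extensions indicated by
\citet{CDERS}. Their Remark 5.7 allows other nonnegative $r$ and $p_i$ in
\eqref{b}, under hypotheses that include $1-u-ur(u)\ge0$ and
\[
\sup_{0\le u\le1}u\big[1-u-ur(u)\big]\to0,\qquad
\sup_{z\in\DK}\sum_{j=1}^K z_jr(z_j)\sum_{i=1}^K p_i(z)z_i^{3/2}\to0.
\]
By \eqref{c}, these imply $c_i\ge0$ and $\omega_K(\delta)\to0$. For the variant
with $\theta\ge0$ in their Section 7, the excess drift is
\[
c_i(z)=\frac{\theta}{K-1}(1-z_i)+\alpha(1-z_i)^K
+\alpha p_i(z)\sum_{j=1}^K\big[1-(1-z_j)^K\big],
\]
with $p_i$ as in \eqref{rp}. It is nonnegative, and \eqref{omega} holds as
before.
\end{remark}

\section{Convergence of the stationary distributions}\label{sec:stat}

Because \eqref{semigroups} is uniform in the initial state, Theorem 6.2 of
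\citet{CDERS} follows without further estimates.

\begin{theorem}
For each $K\ge2$, let $\mu_K$ be a stationary distribution of $Z_K$. Then
$\mu_K\circ\rho_K^{-1}\Rightarrow\PD(\theta,\alpha)$ on $\Nic$.
\end{theorem}

\begin{proof}
For $f\in C(\Nic)$ and $t\ge0$, stationarity and \eqref{semigroups} give
\[
\int_{\Nic}\big(f-\T(t)f\big)\,d(\mu_K\circ\rho_K^{-1})
=\int_{\DK}\big(\T_K(t)\pi_Kf-\pi_K\T(t)f\big)\,d\mu_K\to0.
\]
Every limit point of $\{\mu_K\circ\rho_K^{-1}\}$ is therefore stationary for
$Z$, and so equals $\PD(\theta,\alpha)$. Since $\Nic$ is compact, the whole
sequence converges.
\end{proof}

\end{document}
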